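# Asymptotically exact energy and core structure of a Josephson vortex in a dense pancake vortex lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Josephson vortex (JV) in a layered superconductor deforms the pancake vortex crystal that it crosses. Existing theories of this deformation use harmonic elasticity with estimated cutoffs, or numerics at moderate fields, and they disagree about the high-field core. We find the line energy of the JV in the dense-lattice limit by matching upper and lower bounds. The bounds allow arbitrarily large shifts of the pancake rows and keep the Josephson and magnetic couplings fully nonlinear. The energy is the sum of a core term and a long-range term, which we obtain in closed form. The solitonlike core disappears at high fields for every ratio of the London depth to the Josephson length. It is replaced by a universal core that obeys a fourth-order lattice sine-Gordon equation. In this regime the pinning barrier vanishes instead of saturating, and the viscosity decreases as $B_z^{-1/4}$.

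## I. Introduction

A tilted field can enter a weakly coupled layered superconductor, such as Bi$_2$Sr$_2$CaCu$_2$O$_x$ (BSCCO), as two crossing arrays: stacks of pancake vortices and Josephson vortices (JVs) [1–3]. The basic quantity of this state is the line energy $\mathcal E_{JV}$ of one JV inside the pancake crystal. It controls, for example, the shift of the melting line by an in-plane field [2].

We write $s$ for the layer period, $\lambda$ for the in-plane London depth, $\gamma$ for the anisotropy, $J$ for the phase stiffness of a layer, and $E_J=J/(\gamma s)^2$ for the Josephson coupling. The crystal has density $n_v=B_z/\Phi_0$, lattice constant $a$, and row spacing $b=\sqrt3a/2$. We also define

$$\alpha=\frac{\lambda}{\gamma s},\qquad h=4\pi n_v\lambda^2,\qquad \Lambda=\ln\frac as,\qquad \lambda_*=\left[\frac{(\gamma s)^2}{16\pi n_v}\right]^{1/4}.$$

Koshelev [2,4] described the crystal by an effective phase stiffness for $\alpha\ll1$. For $\alpha\gtrsim0.35$ he found numerically that the core becomes a soliton, in which one row of stacks slips by a lattice period [4]. In this picture the number of rows in the core and the pinning strength saturate at high fields, and the viscosity grows as $B_z^{1/2}$.

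Savel'ev, Mirković, and Kadowaki [5] used linearized London theory. They observed that shear rigidity matters at high fields, and estimated a core width of order $\sqrt{\gamma sa}\sim\lambda_*$ and an energy made of a shear term and a logarithm. Their expansion assumes small displacements, so it can neither describe nor exclude a soliton. Both theories depend on a cutoff chosen inside the logarithm of the tilt stiffness, which is anharmonic [4,6].

Later work treated vortex chains [7] and JV lattices [8,9]. Rigorous results for oblique fields [10] concern the leading bulk energy and do not resolve a single JV.

Here we solve the nonlinear problem posed in Ref. [4] in the dense-lattice limit

$$a/\gamma s\to0,\qquad \Lambda\to\infty,\qquad a\le\lambda,\qquad \ln_+(1/\alpha)=o(\Lambda), \tag{1}$$

where $\ln_+=\max(\ln,0)$. This includes every fixed $\alpha$, as well as $\alpha\to\infty$ and slowly vanishing $\alpha$. Our main result is

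$$\mathcal E_{JV}=[1+o(1)]\left\{A_*E_J\lambda_*+\frac{\pi J}{\gamma s}\left[\sqrt{\Lambda(\Lambda+2h)}-2h\,\mathrm{arsinh}\sqrt{\frac{\Lambda}{2h}}\right]\right\}. \tag{2}$$

The number $A_*$ is the minimum of a parameter-free functional, and $4.9<A_*<6.45$. For $h\gg\Lambda$ the second term becomes

$$\frac{\sqrt2}{3}\,\frac{\pi J}{\gamma s\sqrt h}\,\Lambda^{3/2}. \tag{3}$$

In place of $\sqrt2/3$, the cutoff of Ref. [5] gives $1/\sqrt2$, which is too large by a factor $3/2$. The formula of Ref. [4] gives a vanishing coefficient if its cutoff $r_w$ is the core displacement, and $2/3$ if $r_w\sim s$.

We also prove that no soliton exists once $h\gg\Lambda^3$, however large $\alpha$ is. In the *high-field regime*

$$B_z\gtrsim\Phi_0\Lambda^6/[\alpha^4(\gamma s)^2], \tag{4}$$

we identify the limiting core, bound the pinning barrier, and find the viscosity.

As in Ref. [4], we consider a clean crystal whose rows shift rigidly along the JV. We work at zero temperature. The results are asymptotic: for BSCCO $\Lambda\approx5$, so corrections to Eq. (2) may be substantial. There is no conflict with the solitons computed in Ref. [4], because $\lambda_*$ exceeds $b$ only above $12\pi\Phi_0/(\gamma s)^2$.

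Section II treats the static vortex. There we

- reduce the energy to row variables (II A);
- construct a configuration with the energy (2) (II B);
- exclude solitons (II C);
- bound the core energy and the long-range energy from below (II D and II E);
- identify the high-field core (II F).

Sections III and IV treat pinning and viscosity.

## II. Line energy and core of the Josephson vortex

### A. Energy in terms of row variables

We use the London-limit Lawrence–Doniach energy in the form given in Sec. II A of Ref. [4]:

$$F=\sum_n\int d^2r\left[\frac J2\mathbf P_n^2+E_J(1-\cos\theta_n)\right]+\int d^3r\,\frac{\mathbf B_r^2}{8\pi}+F_M .$$

Here $\mathbf P_n$ is the gauge-invariant gradient of the regular (vortex-free) phase, and $\mathbf B_r$ is the associated field. The phase difference $\theta_n$ across junction $n$ is the sum of a pancake part and a regular part $\chi_n$. The term $F_M$ is the pair interaction of pancakes, with Fourier transform

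$$V(k,q)=\frac{4\pi^2J}{k^2}\left[1-\frac1{1+\lambda^2k^2+\lambda^2\hat q^2/s^2}\right],\qquad \hat q^2=2-2\cos q. \tag{5}$$

Row $j$ of layer $n$ lies at $y=jb$ and is shifted along $x$ by $u_{n,j}=av_{n,j}/2\pi$. The regular fields have period $a$ in $x$ and are otherwise arbitrary. A configuration is admissible if it carries in-plane flux $\Phi_0$ and if $v$, $\mathbf P$, and $\mathbf B_r$ vanish outside some bounded region of the $(y,z)$ plane, of any size. Solitons are included, since $v$ matters only modulo $2\pi$. We define $\mathcal E_{JV}$ as the infimum of the energy per unit length, counted from the ideal crystal.

We measure in-plane coordinates in units of $b$ and line energies in units of $E_Jb$. The reduced energy is denoted by $U$ and its infimum by $U_{JV}$. Set

$$N=\frac{\lambda_*}{b},\qquad G=\frac{\gamma s}{b},\qquad \rho=\frac G{\sqrt h}\approx\frac{0.30}{\alpha},\qquad M=\frac as,$$

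so that $G^2=8\sqrt3\pi N^4$. Equation (2) then reads

$$U_{JV}=[1+o(1)](A_*N+\mathcal T), \tag{6}$$

where

$$\mathcal T=\pi\int_0^\Lambda\varepsilon\big(\min(t,\Lambda-t)\big)\,dt,\qquad \varepsilon(L)^{-2}=\frac1{G^2}+\frac1{\rho^2L}. \tag{7}$$

Up to constant factors, $\mathcal T$ equals $\rho\Lambda\min(\Lambda,h)^{1/2}$. The regime (4) is $\mathcal T=O(N)$. It is enough to prove Eq. (6) along sequences on which $\mathcal T/N$ and $\rho/N$ have limits in $[0,\infty]$.

We write $Df_n=f_{n+1}-f_n$ and $\Delta f_j=f_j-f_{j-1}$, with adjoints $D^*$ and $\Delta^*$. For a phase or a shift, $[f]$ denotes $f$ reduced to $(-\pi,\pi]$. Norms and scalar products are sums over $(n,j)$. The positive constants $c$ and $C$ do not depend on the physical parameters. We often use

$$\|f\|_\infty^2\le2\|f\|\,\|\Delta f\|, \tag{8}$$

and the same inequality with $D$.

The energy is a sum of four nonnegative terms, $U=U_{sh}+U_t+U_r+U_J$.

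*Shear and tilt.* Appendix A splits $F_M$ exactly into $U_{sh}+U_t$. The shear part obeys

$$c\le\frac{U_{sh}}{N^4\|[\Delta v]\|^2}\le C,\qquad U_{sh}=\frac{N^4}2(\Delta v,\mathcal K\Delta v)+O\Big(N^4\sum|\Delta v|^4\Big). \tag{9}$$

Here $\mathcal K$ is a convolution in $j$. Its symbol satisfies $c\le\mathcal K(p)\le C$ and tends to 1 as $p\to0$ and $a/\lambda\to0$.

The tilt part obeys

$$\frac{\rho^2}2\sum_{l\ge1}\frac{H_{cM/l}(e^{ilv})}{\tau_ll^3}\le U_t\le\frac{\rho^2}2\sum_{l\ge1}\frac{\tau_lH_{M/l}(e^{ilv})}{l^3}, \tag{10}$$

with $\tau_l=1+C/l$ and

$$H_R(w)=\min_W\left\{\|w-W\|^2+R^2\|DW\|^2\right\}. \tag{11}$$

The minimizer $W$ is an exponentially weighted average of $w$ over $n$.

*Regular energy.* We have $\partial_y\chi_n=DP_{y,n}+\beta_n$, where $\beta_n$ is $2\pi/\Phi_0$ times the flux per unit $y$ in junction $n$, suitably oriented. The Cauchy–Schwarz inequality across each junction gives

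$$U_r\ge\frac{G^2}2\sum_n\int dy\left[P_{y,n}^2+\frac{\lambda^2}{s^2}\beta_n^2\right], \tag{12}$$

with an average over $x$ understood. Any functions $P_{y,n}(y)$ and $\beta_n(y)$ can be realized with equality. Applying the same argument to both components bounds $\sum_n\int|\nabla\chi_n|^2dy$ by $CU/G^2$.

Let $\langle\cdot\rangle$ be the average over the strip $j<y<j+1$, and put $\Theta_{n,j}=\langle\theta_n\rangle$. Let $P_{n,j}$ and $\beta_{n,j}$ be the averages of $P_{y,n}$ and $\beta_n$ with weight $\max(0,1-|y-j|)$. Equation (12) remains valid with sums over these variables. The $x$-averaged pancake phase jumps by $v_{n,j}$ at row $j$ (Appendix B). This gives the exact constraint

$$\Delta\Theta=D(v+P)+\beta,\qquad \sum\beta=2\pi. \tag{13}$$

*Josephson energy.* We have $U_J=\sum I_{n,j}$ with $I=\langle1-\cos\theta\rangle$. On each strip $\theta=\Theta+\vartheta+\tilde\chi$, where the pancake part $\vartheta$ and the regular part $\tilde\chi$ both have zero mean. With $d=[Dv]$, Appendix B shows that

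$$\|[\Theta]\|^2+\|d\|^2+\sum\big|\langle\sin\theta\rangle-[\Theta]\big|\le CU. \tag{14}$$

Finally, we define the core functional

$$\mathcal A(\theta)=\sum_n\int dy\left(\frac{\sigma_n^2}2+1-\cos\theta_n\right),\qquad D\sigma=\theta''. \tag{15}$$

The constant $A_*$ is its infimum at unit total winding, $\sum_n\{\theta_n(\infty)-\theta_n(-\infty)\}=2\pi$.

### B. Upper bound: scale-dependent phase stiffness

The construction is motivated as follows. At a distance of $m$ layers from the JV, the displacement is of order $a/m$ with logarithmic accuracy. Harmonic $l$ of Eq. (10) responds linearly only if $l\lesssim m$, and it is held in place by remote layers only if $l\lesssim M/m$. The logarithm in the stiffness should therefore be $\min(\ln m,\Lambda-\ln m)$.

Put $m=|n-\frac12|$ and

$$L=\max\{1,\min(\ln m,\Lambda-\ln m)\},\qquad f=\frac h{h+L},\qquad w=N\sqrt m+m\,\varepsilon(L).$$

For $m>m_*=hM$ we hold $w$ at its value at $m_*$. Let $\zeta=1$ for $m\le m_*$, let it fall linearly to zero at $2m_*$, and let it vanish beyond.

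Fix $\eta>0$. By truncating $\pi/2+\arctan y$, choose a smooth function $\Gamma$ that rises from $0$ to $\pi$, has $\Gamma'$ of compact support, and satisfies

$$\int\Gamma'^2dy\le\frac\pi2+\eta,\qquad \int y^2\Gamma'^2dy\le\frac\pi2+\eta.$$

Appendix C provides a smooth correction $\phi^c$, confined to finitely many layers, such that $\theta=D\{\pm\Gamma(y/\sqrt m)+\phi^c\}$ has $\mathcal A\le A_*+\eta$. The sign is that of $n-\frac12$. If $\rho/N\not\to0$, then $N=o(\mathcal T)$ and we take $\phi^c=0$. Constants in this subsection may depend on $\Gamma$ and $\phi^c$.

The trial state is

$$\phi_n=\pm\Gamma(y/w)+\phi_n^c(y/N),$$

$$v_{n,j}=\zeta f\int_{j-1/2}^{j+1/2}\phi_n'\,dy,\qquad P_{y,n}=\zeta(1-f)\phi_n',\qquad \beta=D\{(1-\zeta)\phi'\}. \tag{16}$$

It is admissible. Its field energy is at most $CG^2(\lambda/s)^2/(m_*w(m_*))\le C\rho$.

*Tilt energy.* Since $\varepsilon^2=\rho^2Lf$, we have

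$$\sum_jv^2+m^2\sum_j(Dv)^2\le\frac{Cf^2}w,\qquad \frac{f^2}w\le\frac{Cf^{3/2}}{\rho m\sqrt L}. \tag{17}$$

In Eq. (11) take $W=e^{ilv}$ for $l>M$. For $l\le M$ take $W=e^{ilvt_m}$, where $t_m$ vanishes for $m\le M/l$, rises linearly, and equals 1 for $m\ge2M/l$. By Eq. (17), the gradient terms contribute at most

$$C\rho\Big\{1+\sum_{l\le M}\frac1{l\sqrt{L(M/l)}}\Big\}\le C\rho\sqrt\Lambda=o(\mathcal T).$$

The remaining terms in layer $m$ are bounded by

$$\frac{\rho^2}2\sum_j\sum_{l<2M/m}\frac{\tau_l}{l^3}\min(4,l^2v^2)\le\frac{\rho^2L}2\sum_jv^2+CX\frac{\rho^2f^2}{w},$$

where $X=\min\{\Lambda,\ln((N+\rho)\Lambda^2)\}$. To obtain this, split the sum at $l=w/f$ and note that only $Cw$ rows are displaced.

By Eq. (17), the last term sums over $m<2M$ to at most $CX\mathcal T/\Lambda$. If $N\le\rho\Lambda^2$, then $X=o(\Lambda)$ by Eq. (1). Otherwise $\mathcal T=o(N)$. In both cases the sum is $o(N+\mathcal T)$.

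The leading tilt term and the kinetic energy of a layer add up to at most

$$\frac{\rho^2Lf^2+G^2(1-f)^2}2\int\phi_n'^2dy=\frac{\varepsilon^2}2\int\phi_n'^2dy. \tag{18}$$

*Josephson and shear energies.* The difference $\theta-D\phi$ consists of $\vartheta$ and the error made by replacing a smooth phase with a staircase. Since $|d|\le C/(mw)$, Eq. (B2) bounds the squared norm of the first by $CN^{-1/2}$. That of the second is at most $C\sum_m1/(m^2w)\le C/N$. Because $\sqrt{2U_J}$ is the $L^2$ norm of $e^{i\theta}-1$, we may replace $\theta$ by $D\phi$.

Fix a large $m_0$ beyond the support of $\phi^c$. If $\rho/N\to0$, then $a/\lambda\to0$, and $w/N\to\sqrt m$ and $f\to1$ at fixed $m$. The shear and Josephson energies of the layers $m\le m_0$ are then at most $(A_*+\eta+o(1))N$. If $\rho/N\not\to0$, they are $O(\rho)$. In either case these layers contribute $O(\rho)$ to Eq. (18).

For $m>m_0$ the shear energy is at most $CN^4\sum w^{-3}\le CN/\sqrt{m_0}$. The Josephson energy of the two half-spaces is at most $(\pi/2+\eta)\int(w'^2/w)\,dm$, and

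$$\frac{w'^2}w\le\frac N{4m^{3/2}}+\frac\varepsilon m\left(1+\frac1{2L}\right)^2.$$

Equation (18) contributes another $(\pi/2+\eta)\int\varepsilon\,dm/m+O(\rho)$. Moreover,

$$\pi\int_{m_0}^{2m_*}\varepsilon\frac{dm}m=\mathcal T+O(\rho\ln h),\qquad \int_{m_0}^{2m_*}\frac\varepsilon L\frac{dm}m=o(\mathcal T)+O(\rho\ln h).$$

Finally, $\ln h\le C+4\ln_+(N/\rho)+2\ln_+\rho$. Using $\rho\ln_+(N/\rho)\le2\sqrt{N\rho}$ and Eq. (1), we get $\rho\ln h=o(N+\rho\Lambda)$.

Taking the limit (1), then $m_0\to\infty$, and then $\eta\to0$ proves the upper bound in Eq. (6).

### C. Disappearance of solitons

Take any admissible configuration and put $\kappa=\max(1,U/N)$ and $g=[\Delta\Theta]$. Equations (9) and (12)–(14) give

$$\|[\Theta]\|^2\le C\kappa N,\qquad \|[\Delta v]\|^2+\|DP+\beta\|^2+\|[\Delta g]\|^2\le C\kappa/N^3. \tag{19}$$

The second difference of $e^{i\Theta}$ along $j$ has modulus

$$|e^{ig_{j+1}}+e^{-ig_j}-2|\le|[\Delta g_{j+1}]|+g_j^2.$$

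Summation by parts therefore yields

$$\|g\|^2\le C\|\Delta e^{i\Theta}\|^2\le C\|[\Theta]\|\,\big(\|[\Delta g]\|+\|g\|_\infty\|g\|\big).$$

Equation (8), applied to $|g|$, gives $\|g\|_\infty^2\le2\|g\|\,\|[\Delta g]\|$. Hence

$$\|g\|^2\le C\kappa/N+C\kappa^{3/4}N^{-1/4}\|g\|^{3/2}.$$

It follows that $\|g\|^2\le C\kappa^3/N$ and $\|g\|_\infty\le C\kappa/N$. With Eqs. (13) and (19) we obtain

$$\|d\|^2\le C\kappa^3/N,\qquad \|d\|_\infty+\|[\Delta v]\|_\infty\le C\kappa/N. \tag{20}$$

Now let $h\gg\Lambda^3$. By the upper bound, every configuration with $U\le CU_{JV}$ has

$$\kappa/N\le C\big(N^{-1}+\Lambda^{3/2}h^{-1/2}\big)\to0.$$

The reduced differences of $v$ around any plaquette of the $(n,j)$ lattice then sum to zero. We can therefore add multiples of $2\pi$ to $v$, which only relabels pancakes, so that all its differences are small and it still vanishes far away.

Thus every stack is a continuous line that returns to the lattice site it came from. No row slips by a period, and the criterion of Ref. [4] for a soliton, a relative shift of $a/2$ between adjacent layers, is never approached. **Solitons are absent for every $\alpha$.** We use this labeling whenever $U\le CN$.

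### D. Lower bound: core region

Suppose $\mathcal T=O(N)$ and $U\le CN$. Then $a/\lambda\to0$ and $|\Delta\Theta|\le C/N$. We use a concentration-compactness argument [11].

A strip with $|[\Theta]|\ge1$ has at least $cN$ neighbors in the same junction with $|[\Theta]|\ge\frac12$. By Eq. (19), all such strips are covered by a bounded number of intervals of length $N$. Along a subsequence, these intervals form clusters whose diameters stay bounded and whose separations diverge in the coordinates $(n,j/N)$.

Near cluster $k$, pass to a further subsequence. Up to multiples of $2\pi$, $\Theta$ converges locally uniformly to some $\theta^{(k)}$, and $N^2\Delta v$ converges weakly in $L^2$ to some $\sigma^{(k)}$. By Eq. (19), $N(DP+\beta)\to0$ in $L^2$. The constraint (13) thus becomes $\theta^{(k)\prime\prime}=D\sigma^{(k)}$.

Equation (9) and weak lower semicontinuity give

$$\liminf\frac{U_{sh}}N\ge\frac12\sum_k\sum_n\int\big(\sigma_n^{(k)}\big)^2dy. \tag{21}$$

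By Appendix B, $I-(1-\cos\Theta)\to0$ uniformly. Let $\mathcal N$ be a sufficiently large fixed neighborhood of the clusters in the rescaled coordinates. Then

$$\liminf\frac1N\Big(U_{sh}+\sum_{\mathcal N}I\Big)\ge\sum_k\mathcal A(\theta^{(k)})-\eta\ge A_*-\eta. \tag{22}$$

To justify the last inequality, note that $\Theta$ can pass between multiples of $2\pi$ only inside a cluster. By Eq. (13), the windings of the $\theta^{(k)}$ add up to one. Translate these functions far apart in $n$ and add them. The sum has unit winding, and its energy is at most $\sum_k\mathcal A(\theta^{(k)})+o(1)$, because $|e^{i(\theta+\tilde\theta)}-1|\le|e^{i\theta}-1|+|e^{i\tilde\theta}-1|$ and all overlaps tend to zero.

### E. Lower bound: large distances

Suppose $\mathcal T\ge cN$ and $U\le C\mathcal T$. We will show that

$$U_t+U_r+\sum_{\text{outside }\mathcal N}I\ge[1-o(1)]\,\mathcal T, \tag{23}$$

where $\mathcal N$ is empty if $\mathcal T/N\to\infty$. Equations (22) and (23) use disjoint parts of the energy. Together they give the lower bound in Eq. (6).

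Write $X\prec Y$ when $X\le Ye^{o(\Lambda)}$. Since $\rho\Lambda^{3/2}\ge cN$, Eq. (1) implies that $\rho$, $1/\rho$, $N$, $G$, and $U$ are all $\prec1$.

*Vorticity.* Let $W_l$ be the minimizers on the left side of Eq. (10). They satisfy

$$|W_l|\le1,\qquad \|e^{iv}-W_1\|\prec1,\qquad \sum_ll^{-5}\|DW_l\|^2\prec M^{-2}. \tag{24}$$

By Eq. (8), $|W_1|\to1$ uniformly. Let $\bar v$ be its phase, followed continuously from $\bar v=0$ at $n=-\infty$, and let $\xi=[v-\bar v]$. Then $\|\xi\|\prec1$ and $\|D\bar v\|\prec1/M$.

Equation (9) gives $\|[\Delta\bar v]\|\prec1$. By Eq. (8) and continuity in $n$, $\Delta\bar v$ is uniformly small. Hence $\bar v$ has the same limit at $n=+\infty$ in every row. This limit is zero, because remote rows are undisplaced.

Define

$$2\pi\mu=D(\xi+\bar v+P)+\beta-\Delta[\Theta]. \tag{25}$$

By Eq. (13), $\mu$ is integer valued and $\sum\mu=1$. Also $\sum|\mu|\le\|\mu\|^2\prec1$. The vortex therefore consists of $e^{o(\Lambda)}$ point charges of either sign, at unknown positions.

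*Test functions.* Fix a large integer $K$. For $k=1,\dots,K-2$ put

$$R_k^-=M^{(k+\eta)/K},\qquad R_k^+=M^{(k+1-\eta)/K},\qquad L_k=\frac\Lambda K\min(k,K-1-k),$$

and let $l_k=e^{L_k}$, $\varepsilon_k=\varepsilon(L_k)$, and $\Omega=(1-2\eta)\Lambda/K$. Then

$$l_k/R_k^-\le M^{-\eta/K},\qquad l_kR_k^+/M\le M^{-\eta/K}. \tag{26}$$

We treat the values of $k$ in increasing order, using a variant of the ball construction of Sandier and Jerrard [12]. In the plane $(j/\varepsilon_k,n)$, cover the charges, the set $\mathcal N$, and the disks left by step $k-1$ with disks, leaving a margin of several lattice cells. Replace any two disks that meet by one disk that contains both and whose radius is the sum of their radii.

The number of disks, the cell diameter, and the change of metric are all $\prec1$. The total radius is therefore below $R_k^-$.

At least one disk has positive charge. Expand this disk alone at unit speed. On contact, merge disks and again select one with positive charge. Let the time $t$ run from $R_k^-$ to $R_k^+$. The expanding disk $\mathcal B(t)$ then has radius at most $t$. Define

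$$\psi=\varepsilon_k\int_{R_k^-}^{R_k^+}\mathbf 1_{\mathcal B(t)}\,\frac{dt}t .$$

The swept annuli are disjoint, and $|\nabla\psi|=\varepsilon_k/t$ on them. Hence $\int|\nabla\psi|^2\le2\pi\varepsilon_k^2\Omega$. Now replace $\psi$ by its averages over lattice cells. It is constant near each charge, and Jensen's inequality bounds its differences, so

$$(\mu,\psi)\ge\varepsilon_k\Omega,\qquad \|\Delta^*\psi\|^2+\varepsilon_k^{-2}\|D^*\psi\|^2\le2\pi\varepsilon_k\Omega. \tag{27}$$

In addition, $\|\psi\|\prec R_k^+$, and all differences of $\psi$ are $\prec1/R_k^-$. Let $\mathcal S_k$ be the set where these differences are nonzero. The sets $\mathcal S_k$ are disjoint from one another and from $\mathcal N$.

*Energy in $\mathcal S_k$.* Equation (25) gives

$$2\pi(\mu,\psi)=(\xi,D^*\psi)+(P,D^*\psi)-([\Theta],\Delta^*\psi)+(D\bar v+\beta,\psi). \tag{28}$$

The last term is $\prec R_k^+/M$ and tends to zero. By Eq. (14), replacing $[\Theta]$ with $\langle\sin\theta\rangle$ makes an error $\prec1/R_k^-$. Since $\langle\sin\theta\rangle^2\le2I$, the second and third terms together are at most

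$$\sum_{\mathcal S_k}\Big(I+\frac{G^2P^2}2\Big)+\frac{\|\Delta^*\psi\|^2}2+\frac{\|D^*\psi\|^2}{2G^2}+o(1).$$

For the first term we use $\xi=l^{-1}\sin l\xi+O(l\xi^2)$ in the form

$$\xi=\frac1l\,\mathrm{Im}\{e^{-il\bar v}(e^{ilv}-W_l)\}+\frac1l\,\mathrm{Im}\{e^{-il\bar v}W_l\}+O(l\xi^2).$$

Average this over $l\le l_k$ with weights $1/(\tau_ll\tilde L)$, where $\tilde L=\sum_{l\le l_k}1/(\tau_ll)=L_k+O(1)$. The remainder contributes $\prec l_k/R_k^-$ to $(\xi,D^*\psi)$. After summation by parts, the middle term contributes at most

$$C\|\psi\|\Big(\|D\bar v\|+\sum_{l\le l_k}l^{-2}\|DW_l\|\Big)\prec\frac{l_kR_k^+}M,$$

by Eq. (24) and the Cauchy–Schwarz inequality. Both contributions vanish by Eq. (26). Completing the square in what remains gives

$$(\xi,D^*\psi)\le\sum_{\mathcal S_k}\sum_l\frac{\rho^2|e^{ilv}-W_l|^2}{2\tau_ll^3}+\frac{\|D^*\psi\|^2}{2\rho^2\tilde L}+o(1).$$

Let $U^{(k)}$ be the total of the sums over $\mathcal S_k$ in these estimates. Equations (7), (27), and (28) now give

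$$2\pi\varepsilon_k\Omega\le U^{(k)}+[1+o(1)]\,\pi\varepsilon_k\Omega+o(1).$$

The left side of Eq. (23) is at least $\sum_kU^{(k)}$. Since $\varepsilon(L)$ is increasing and concave,

$$\pi\Omega\sum_k\varepsilon_k\ge(1-2\eta)(1-C/K)\,\mathcal T.$$

Letting $K\to\infty$ and $\eta\to0$ proves Eq. (23). This completes the proof of Eq. (2).

### F. Universal core at high fields

Let $\mathcal T=O(N)$, and consider configurations with $U=U_{JV}+o(N)$. All the lower bounds are then saturated, so $\sum_k\mathcal A(\theta^{(k)})=A_*$.

By Appendix C, a cluster with nonzero winding costs more than 4.9, while $A_*<6.45$. Exactly one cluster therefore has nonzero winding, and its winding is one. It costs at least $A_*$, so there are no other clusters.

Consequently, up to translations and along subsequences, the phase difference as a function of the physical coordinate $y/\lambda_*$ converges to a minimizer of $\mathcal A$. In particular, a minimizer exists. It solves

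$$\theta_n''''=\sin\theta_{n+1}-2\sin\theta_n+\sin\theta_{n-1}. \tag{29}$$

Neither this equation nor $\lambda_*$ contains $\lambda$. The core holds of order $N\propto B_z^{1/4}$ rows, which confirms the width estimated in Ref. [5]. The largest relative displacement of adjacent layers is of order $a/N$.

Stationarity under dilations of $y$ shows that the $\sigma$ term of Eq. (15) equals $A_*/4$. Saturation of Eq. (21), together with $\mathcal K\ge c$, makes the convergence of $N^2\Delta v$ strong. Therefore

$$N^3\|\Delta v\|^2\to A_*/2. \tag{30}$$

## III. Pinning barrier at high fields

Reference [4] argued that pinning saturates because the number of rows in the core does. We show that in the regime (4) the barrier vanishes on its natural scale $E_Jb$.

Take a configuration with $U\le U_{JV}+1/N$ and its translate by the lattice vector $(a/2,b)$. Interpolate $v$ and the regular fields linearly between them. Denote the energy by $U(t)$, so that $U(0)=U(1)$. These configurations are admissible for $-1\le t\le1$, and they obey Eqs. (19) and (20) with $\kappa\le C$.

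We claim that $U(t)$ is within $r=CN^{-1}\ln N$ of a quadratic polynomial on this interval. The terms are estimated as follows.

1. The regular energy is exactly quadratic. By Eq. (9), the shear energy is quadratic up to $O(N^{-2})$.

2. Because $\vartheta$ and $\tilde\chi$ have zero mean,
$$I=1-\cos\Theta+\tfrac12\langle\vartheta^2\rangle+O\big([\Theta]^2\langle\vartheta^2\rangle+\langle|\vartheta|^3+|\vartheta\tilde\chi|+\tilde\chi^2\rangle\big).$$
By Appendix B, the remainders sum to $O(N^{-1}\ln N)$. The sum of $1-\cos\Theta$ is quadratic up to $C\sum|\Delta\Theta|^3=O(N^{-2})$.

3. Both $U_t$ and $\sum\langle\vartheta^2\rangle$ are sums of terms $1-\cos l(v-v')$ over harmonics and pairs of sites. Their absolute weight per site is at most $C(1+\rho^2)/l^3$ (Appendices A and B). If $v-v'$ changes at rate $x$ with $t$, such a term is within $C\min(1,l^3|x|^3)$ of a quadratic. Since $\sum_ll^{-3}\min(1,l^3|x|^3)\le Cx^2$, the total error is at most $C(1+\rho^2)\|\Delta v\|^2=O(1/N)$.

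This proves the claim. Quadratic interpolation through $t=-1,0,1$ now gives, for $0\le t\le1$,

$$U(t)\le U(0)+\tfrac12t(1-t)\{U(0)-U(-1)\}+Cr.$$

Since $U(-1)\ge U_{JV}$, the barrier per unit length for moving the JV by one row satisfies

$$\mathcal E_{\rm pin}\le CE_Jb\,\frac{\ln N}N. \tag{31}$$

A $c$-axis current density $j_z$ does work $2\pi E_Jb\,j_z/j_J$ over one row, where $j_J$ is the Josephson critical current density. The current at which this work equals the barrier thus falls at least as fast as $B_z^{-1/4}\ln B_z$, for every $\alpha$. We do not claim that this rate is sharp.

## IV. Viscosity at high fields

A slowly moving JV carries its static displacement field with it. Following Sec. IV B of Ref. [4], we define the pancake contribution to the viscosity as

$$\eta_{JV}=\eta_pn_v\sum_n\int(\partial_yu_n)^2dy=\frac{\eta_pa}{4\pi^2b^2}\|\Delta v\|^2.$$

Here we use physical units, $\eta_p$ is the viscosity of one pancake, and $\partial_yu=\Delta u/b$.

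This sum is proportional to the shear energy, which Eq. (30) determines. In the regime (4) we obtain

$$\eta_{JV}=[1+o(1)]\,\frac{2A_*}\pi\,\frac{\eta_p\lambda_*}{(\gamma s)^2}\ \propto\ B_z^{-1/4}. \tag{32}$$

Equivalently, $\eta_{JV}$ is asymptotic to $2\eta_p\mathcal E_{\rm core}/\pi J$, where $\mathcal E_{\rm core}=A_*E_J\lambda_*$. This relation contains no undetermined constant. The growth as $B_z^{1/2}$ found in Ref. [4] must therefore reverse as the field increases.

## Appendix A: Shear and tilt energies of shifted rows

We use physical units in this appendix. With $\varkappa^2=k^2+\lambda^{-2}$, Eq. (5) splits as

$$V=\frac{4\pi^2J}{\varkappa^2}+V_t,\qquad V_t=\frac{4\pi^2J}{\lambda^2k^2\varkappa^2}\,\frac{\hat q^2}{\hat q^2+s^2\varkappa^2}.$$

Only the harmonics $k_x=\pm Q$, with $Q=2\pi l/a$ and $l\ge1$, depend on the shifts.

The first term acts within a layer. Integration over $k_y$ gives

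$$U_{sh}=\sum_{n,j}\sum_{l,m\ge1}S_{lm}\{1-\cos l(v_{n,j+m}-v_{n,j})\},\qquad S_{lm}=(-1)^{lm+1}\frac{3\pi^2G^2}{k_l}e^{-mk_l},$$

where $k_l=(3\pi^2l^2+b^2/\lambda^2)^{1/2}$.

Since $|\sin\sum x|\le\sum|\sin x|$, the sum multiplying $S_{lm}$ is at most $l^2m^2$ times the one multiplying $S_{11}$. For $a\le\lambda$,

$$\sum_{(l,m)\ne(1,1)}l^2m^2|S_{lm}|<0.03\,S_{11}.$$

This proves the first part of Eq. (9). Expanding the cosines proves the second part, with

$$\mathcal K(p)=N^{-4}\sum_{l,m}l^2S_{lm}\frac{\sin^2(mp/2)}{\sin^2(p/2)}.$$

For $a/\lambda\to0$, put $x=-e^{-\sqrt3\pi}$. Then

$$\mathcal K(0)=-24\pi^2\sum_m\frac{m^2x^m}{(1-x^m)^2}=1.$$

The last equality is the standard shear modulus of the triangular lattice. It follows from Ramanujan's identity $x\,dE_2/dx=(E_2^2-E_4)/12$ for the Eisenstein series, with $E_2=2\sqrt3/\pi$ and $E_4=0$ at this value of $x$.

The term $V_t$ vanishes at $q=0$, so it does not couple to the ideal crystal. Let $\hat w_l$ be the lattice Fourier transform of $e^{ilv}-1$. Then

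$$U_t=\frac{\rho^2}2\sum_l\frac1{l^3}\int\frac{dp\,dq}{(2\pi)^2}\,|\hat w_l|^2\sum_{k_y}\frac{4Q^3}{bk^2\varkappa^2}\,\frac{\hat q^2}{\hat q^2+s^2\varkappa^2},$$

where $k_yb\in p+\pi l+2\pi\mathbb Z$.

The weights $4Q^3/(bk^2\varkappa^2)$ form a Riemann sum. Their total is $1+O(1/l)$ and is bounded below by a positive constant. Also $\varkappa\ge Q$, and the weighted mean of $\varkappa^2$ is at most $CQ^2$. The quadratic form $H_R$ has symbol $\hat q^2/(\hat q^2+R^{-2})$. Equation (10) follows, with Jensen's inequality used for the lower bound.

For Sec. III, write $V_t=V_a(k,0)-V_a(k,q)$ with $V_a=4\pi^2J/k^2-V$. At fixed $k_x$, $V_a$ is the transform of a convolution of two positive Green functions. The total absolute pair weight in harmonic $l$ is therefore bounded by a sum of the same Riemann type, and is at most $C\rho^2/l^3$.

## Appendix B: Oscillating part of the phase difference

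The phase of a row with a pancake at $(x_0,0)$ is $\arg\sin\{\pi(x-x_0+iy)/a\}$ in physical units. A shift by $u$ changes its $x$ average by $\pm\pi u/a$ on the two sides of the row. This is the jump used in Eq. (13).

In reduced units, row $j$ contributes to $\vartheta$ the zero-mean term

$$\mathrm{Im}\ln\frac{1-Ze^{\mp id_{n,j}}}{1-Z},\qquad |Z|=e^{-\sqrt3\pi|y-j|}, \tag{B1}$$

where $\arg Z$ is linear in $x$. Expanding the logarithms shows that $\sum\langle\vartheta^2\rangle$ is a sum of quadratic forms in $De^{ilv}$ with absolute weights at most $C/l^3$.

Let $r_j$ be the distance to the nearest pancake of row $j$ in layer $n$. Equation (B1) gives

$$|\vartheta|\le C\sum_je^{-|y-j|}\min(1,|d_{n,j}|/r_j).$$

Integration and Hölder's inequality then yield

$$\sum\langle|\vartheta|^3\rangle+\sum\langle|\vartheta|^{3/2}\rangle^{4/3}\le C\|d\|^2,$$

$$\sum\langle\vartheta^2\rangle\le C\sum|d|^{3/2},\qquad \langle\vartheta^2\rangle\le C\|d\|_\infty^2\ln\frac{10}{\|d\|_\infty}. \tag{B2}$$

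The Poincaré–Sobolev inequality on each cell gives

$$\sum\langle\tilde\chi^2\rangle\le\sum\langle|\tilde\chi|^3\rangle^{2/3}\le CU/G^2,\qquad \sum\langle|\vartheta\tilde\chi|\rangle\le C\|d\|\sqrt U/G.$$

We now prove Eq. (14). On the central fifth of a strip, $|\vartheta|\le\sum_j2\arcsin|Z|<\frac13$. There the $x$ average of $1-\cos(\Theta+\vartheta)$ is at least $[\Theta]^2/\pi^2$. Indeed, if $|[\Theta]|\le\pi-\frac13$, this follows from $1-\cos x\ge2x^2/\pi^2$ and Jensen's inequality. Otherwise the integrand exceeds 1.

Restoring $\tilde\chi$ by the triangle inequality gives $\|[\Theta]\|^2\le CU$. Equation (13) then gives $\|d\|^2\le CU$. Finally, $|\sin x-x|\le\min(x^2,|x|^3)$ implies

$$\big|\langle\sin\theta\rangle-[\Theta]\big|\le C\big\langle[\Theta]^2+|\vartheta|^3+\tilde\chi^2\big\rangle,$$

and the right side sums to at most $CU$.

## Appendix C: Properties of the core functional

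If $\mathcal A$ is finite, each $\theta_n$ tends to multiples of $2\pi$ as $y\to\pm\infty$. All but finitely many junctions stay close to a single multiple. For $|\theta|\le t\le\pi$ we have

$$1-\cos\theta\ge\nu\theta^2/2,\qquad \nu=\nu(t)=2(1-\cos t)/t^2.$$

Replace $1-\cos\theta_n$ by $\nu\theta_n^2/2$ for all $n\ne0$, and minimize at fixed $\theta_0$. At wave number $k$, the optimal $\sigma_n$ is odd about the central junction and decays as $e^{-x|n|}$, where $2\sinh(x/2)=k^2/\sqrt\nu$. The result is

$$\mathcal A_\nu=\int(1-\cos\theta_0)\,dy+\frac14\int\frac{dk}{2\pi}\left(\frac{k^2}2+\sqrt{\nu+\frac{k^4}4}\right)\big|\widehat{\theta_0'}\big|^2. \tag{C1}$$

*Upper bound.* We have $A_*\le\mathcal A_1$. For $\theta_0=4\arctan e^y$, the integrals of $1-\cos\theta_0$, $\theta_0'^2$, $\theta_0''^2$, and $\theta_0'''^2$ are $4$, $8$, $8/3$, and $56/15$. Concavity of the square root gives

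$$A_*\le4+\frac13+2\sqrt{\frac{67}{60}}<6.45.$$

*Lower bound.* Suppose junction 0 has nonzero winding. If every other junction stays within 2.5 of a multiple of $2\pi$, Eq. (C1) applies with $\nu=\nu(2.5)=0.576$. Then

$$\mathcal A\ge\int\left(\frac{\sqrt\nu}4\theta_0'^2+2\sin^2\frac{\theta_0}2\right)dy\ge4\sqrt2\,\nu^{1/4}>4.9.$$

Otherwise a second junction $n$ makes an excursion of size 2.5. We use

$$\sum_m\sigma_m^2\ge(\theta_0''^2+\theta_n''^2)/3.$$

On a half-line with $\theta(0)=t$, the minimum of $\int(\theta''^2/6+\nu\theta^2/2)\,dy$ is attained at $te^{-xy}\cos xy$ with $x=(3\nu/4)^{1/4}$, and it equals $\nu t^2/4x$. Apply this before the first and after the last point where the excursion has size $t$. The excursion then costs at least $(1-\cos t)(3\nu/4)^{-1/4}$. The values for $t=\pi$ and $t=2.5$ exceed 2.69 and 2.22, so again $\mathcal A>4.9$.

*The correction $\phi^c$.* Let $\theta$ have unit total winding, $\mathcal A(\theta)<A_*+\eta/2$, and $\theta_n(-\infty)=0$. Put

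$$\phi_n^0=\pm\Gamma(y/\sqrt m)+2k_n\Gamma(y).$$

Choose the integers $k_n$, finitely many of them nonzero, so that $D\phi^0$ has the same winding as $\theta$ in every junction. The energy of $D\phi^0$ is finite, because its terms decay as $m^{-3/2}$.

The difference $r=\theta-D\phi^0$ is square integrable. The function $\hat r/(e^{iq}-1)$ has finite $L^2$ norm with weight $k^4+\hat q^2$. This weight is positive almost everywhere and bounded by $C(1+k^4)$, so transforms of smooth functions with compact support in $(n,y)$ are dense in this norm.

The functional $\mathcal A$ is continuous under perturbations that are small in this norm. Adding a sufficiently close approximation to $2k_n\Gamma$ gives the correction $\phi^c$ used in Sec. II B.
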